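\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\HH}{\mathrm H}
\newcommand{\tits}{\mathsf q}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}

\title{Double Flag Varieties and Canonical Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the $K$-orbits on every double flag variety $G/P\times K/Q$ of finite type, for all symmetric pairs $(G,K)$. More generally, let $H\subset G$ be any connected subgroup with finitely many orbits on $G/P$, in any characteristic. We prove that each orbit has a canonical representative $u_{\beta_1}(1)\cdots u_{\beta_r}(1)wP$, where the roots $\beta_i$ are linearly independent on a maximal torus of $H$. Over $\bC$ we determine which representatives occur, and for reductive $H$ we also index the orbits by means of a Tits form.
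\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group, $K$ a connected symmetric subgroup, and $P\subset G$, $Q\subset K$ parabolic subgroups. The group $K$ acts diagonally on the double flag variety $G/P\times K/Q$ of Nishiyama and Ochiai \cite{NO}, and its orbits enter the restriction of degenerate principal series from $G$ to $K$. The variety is of \emph{finite type} if it has finitely many orbits. The subject is organized around two questions.

\smallskip\noindent
(1) Which double flag varieties are of finite type?\\
(2) What are the orbits on a double flag variety of finite type?

\smallskip\noindent
We answer the second question for all symmetric pairs, with no case analysis.

For $Q=K$ the answer goes back to Matsuki \cite{Ma1}. Magyar, Weyman and Zelevinsky \cite{MWZ1,MWZ2} answered both questions for triple flag varieties of $GL_n$ and $Sp_{2n}$ by using quivers. Homma \cite{Ho} did so for the pair $(GL_{m+n},GL_m\times GL_n)$, and Fresse and Nishiyama \cite{FN2} recently extended this to all Levi subgroups of $GL_n$. Less is known where quivers are not available. Matsuki \cite{Ma2} found the orbits for a family of orthogonal triple flag varieties. Barbasch, Da Silva, Elek and Krishnan \cite{BDEK} treated $F_4$ by an algorithm, in which linear independence of roots serves as a test of finiteness. He, Nishiyama, Ochiai and Oshima \cite{HNOO} reduced the general problem to actions on double coset spaces of unipotent groups. For spherical subgroups acting on the full flag variety, there are the results of Knop \cite{Kn} and Ressayre \cite{Re} on a Weyl group action, and a parametrization in the strongly solvable case \cite{GP}. The parametrization of orbits on general double flag varieties is among the open problems in the survey \cite{FN1}.

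In this paper we obtain the following results for a closed connected subgroup $H\subset G$ with finitely many orbits on $G/P$.

\smallskip\noindent
(A) Every orbit has a canonical representative
\[
u_{\beta_1}(1)\cdots u_{\beta_r}(1)\,wP,
\]
where the $u_{\beta_i}$ parametrize root subgroups of $G$, and the $\beta_i$ are linearly independent on a maximal torus of $H$. The identity component of their common kernel in this torus is a maximal torus of the stabilizer (Theorem \ref{canon}). The group $H$ need not be reductive or spherical.

\smallskip\noindent
(B) The canonical representatives are singled out, from an explicit finite list, by a linear condition involving divided differences. The same condition gives the dimensions of the orbits (Theorem \ref{test}).

\smallskip\noindent
(C) If $H$ is reductive, the orbits correspond to conjugacy classes of triples that satisfy one numerical equation. A triple consists of a torus, a commuting homomorphism from $SL_2$, and a fixed point component (Theorem \ref{gabriel}). Homma's parametrization is a special case, in which the homomorphism is always trivial.

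\smallskip
Result (A) is proved for a wider class of varieties. It contains Ringel's theorem that exceptional representations of quivers are tree modules \cite{Ri}, over algebraically closed fields, and extends it to all prehomogeneous vector spaces. We take finiteness as a hypothesis throughout, and we do not determine the closure order.

The proof of (A) starts from the reduction of Borel orbits one coordinate at a time, as in B\"urgstein--Hesselink \cite{BH} and Goodwin \cite{Go}. A Borel subgroup $B$ of $H$ usually has infinitely many orbits, so this reduction meets continuous parameters. The new point is that, because $H/B$ is complete, every $H$-orbit appears before a parameter is needed for it. The proof of (C) combines the decomposition of Springer fibers in \cite{DLP} with Steinberg's device of counting the components of one variety in two ways \cite{St}. The use of a maximal torus of the stabilizer follows Bala--Carter \cite{BC} and \cite{Re}.

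The ground field $\Bbbk$ is algebraically closed. Its characteristic is arbitrary in (A), while $\Bbbk=\bC$ in (B) and (C). All varieties and stabilizers are reduced.

In Section 2, we introduce cellular varieties and prove (A) and (B). In Section 3, we define the Tits form and prove (C). In Section 4, we deduce the description of the orbits on double flag varieties.

\section{Cellular Varieties}

Let $H$ be a connected linear algebraic group. Let $B=TU$ be a Borel subgroup with maximal torus $T$ and unipotent radical $U$. Linear independence of a family of characters is understood in $X^*(T)\otimes\bQ$.

\begin{definition}
A {\bf cell} is a $B$-variety $C\cong\bA^n$ with coordinates $x_1,\dots,x_n$ and characters $\chi_1,\dots,\chi_n$ of $T$ such that, for $t\in T$, $u\in U$ and $c\in C$:
\begin{enumerate}
\item $x_i(tc)=\chi_i(t)x_i(c)$;
\item $x_i(uc)-x_i(c)$ depends only on $u$ and $x_1(c),\dots,x_{i-1}(c)$.
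\end{enumerate}
A {\bf cellular variety} is an $H$-variety $X$ with disjoint, locally closed, $B$-stable cells $C_1,\dots,C_m$ such that each $C_1\cup\dots\cup C_k$ is closed and every $H$-orbit meets some cell.
\end{definition}

Suppose that $H$ is a closed subgroup of a connected reductive group $G$. Choose a Borel subgroup $B_G=T_GU_G$ with $B\subset B_G$ and $T\subset T_G$, and let $P\supset B_G$ be parabolic. Order the positive roots by nondecreasing height, and fix parametrizations $u_\beta:\Bbbk\to U_\beta$ of the root subgroups. For $w\in W_G/W_P$, let $\beta_1<\dots<\beta_n$ be the positive roots that are not roots of $wPw^{-1}$. The points of the Schubert cell $B_GwP/P$ are written uniquely as
\begin{equation}\label{coord}
u_{\beta_1}(x_1)\cdots u_{\beta_n}(x_n)\,wP .
\end{equation}

\begin{lem}\label{examples}
The following varieties are cellular.
\begin{enumerate}
\item $G/P$, with its Schubert cells in order of nondecreasing dimension, the coordinates \eqref{coord}, and $\chi_i=\beta_i|_T$.
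\item An $H$-module, as a single cell, with a weight basis adapted to a complete $B$-stable flag.
\item The unipotent variety and the nilpotent cone of a reductive group $H$, with the single cell $U$, respectively $\fu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Only condition 2 needs proof. The cell is $U_G/U_w$, where $U_w=U_G\cap wPw^{-1}$. Let $N_i$ be the normal subgroup of $U_G$ generated by the $U_\beta$ for all positive roots $\beta>\beta_i$. It is the product of these subgroups in any order, so $N_iU_w=U_{\beta_{i+1}}\cdots U_{\beta_n}U_w$. Hence $x_1,\dots,x_i$ are coordinates on $U_G/N_iU_w$. The group $U_{\beta_i}$ is central in $U_G/N_i$. It therefore acts on $U_G/N_iU_w$ by translating $x_i$, and these translations commute with $U_G$. This is condition 2.

Statement (2) is clear. Statement (3) follows from the filtration of $U$ and $\fu$ by the same ordering of the roots.
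\end{proof}

\begin{definition}
The {\bf pattern} of a point $c\in C_k$ is the pair $(k,v)$, where $v\in\{0,1\}^n$ has $v_i=0$ exactly when $x_i(c)=0$. Patterns are ordered lexicographically, with $0<1$. We write $x_{k,v}$ for the point of $C_k$ with coordinates $v$. A word $v$ is {\bf independent} if the family $(\chi_i)_{v_i=1}$ is linearly independent. The {\bf canonical pattern} of an $H$-orbit is the least pattern of any of its points lying in a cell.
\end{definition}

Fix a cell $C$. The group $B$ acts on $\bA^i$ so that $\pi_i=(x_1,\dots,x_i)$ is equivariant. We regard a word $v\in\{0,1\}^i$ as a point of $\bA^i$ and put
\[
\Omega_v=\pi_i^{-1}(Bv)=Bv\times\bA^{n-i}.
\]
This set is locally closed, smooth and irreducible. If $i<n$, the stabilizer $B_v$ acts on the line $\ell_v=\{v\}\times\bA^1\subset\bA^{i+1}$.

\begin{definition}
{\bf Admissible} words are defined recursively. The empty word is admissible. An admissible word $v$ of length $i<n$ is of one of three kinds.
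\begin{itemize}
\item It is {\bf inert} if $U_v$ is transitive on $\ell_v$. Then $v0$ is admissible.
\item It is {\bf split} if it is not inert and $v1$ is independent. Then $v0$ and $v1$ are admissible.
\item Otherwise it is {\bf free}, and it has no admissible extension.
\end{itemize}
An admissible word of length $n$ is {\bf full}. A {\bf leaf} is a pair $(k,v)$, where $v$ is a full or free word for $C_k$.
\end{definition}

Admissible words are independent. In characteristic zero, $v$ is inert exactly when the tangent space $\fu\cdot(v0)\subset\Bbbk^{i+1}$ contains the last basis vector, so the leaves are found by computing ranks of matrices.

\begin{lem}\label{tree}
Let $v$ be admissible. Then $B_v=T_vU_v$, and the following hold.
\begin{enumerate}
\item If $v$ is inert, then $\Omega_v=\Omega_{v0}$.
\item If $v$ is split, then $\Omega_v=\Omega_{v0}\sqcup\Omega_{v1}$, and $\Omega_{v0}$ is closed in $\Omega_v$.
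\item If $v$ is free, then $\Omega_v$ has a nonconstant $B$-invariant regular function.
\end{enumerate}
\end{lem}

\begin{proof}
The equality $B_v=T_vU_v$ holds for the empty word. Assume it for a word $v$ of length $i<n$. On $\ell_v$, the group $T_v$ acts through $\chi_{i+1}$. The group $U_v$ acts through a closed group $A$ of translations, which is stable under multiplication by $\chi_{i+1}(T_v)$. Thus $A$ is finite unless $v$ is inert. Since $T_v$ fixes $v0$, we always have $B_{v0}=T_{v0}U_{v0}$. Statement (1) is now clear.

If $v$ is split, then $\chi_{i+1}(T_v)=\Bbbk^\times$, which forces $A=0$. Hence $B_{v1}=T_{v1}U_{v1}$, and $Bv\times\bA^1$ is the union of the closed orbit $B(v0)$ and the open orbit $B(v1)$. This proves (2).

If $v$ is free, then $B_v$ acts on $\ell_v$ through a finite group. A nonconstant invariant polynomial on $\ell_v$ gives a $B$-invariant function $f$ on $B\times^{B_v}\ell_v$. The map from this variety to the smooth variety $Bv\times\bA^1$ is a base change of $B/B_v\to Bv$, so it is finite and bijective. In characteristic zero it is an isomorphism. In characteristic $p$ it is purely inseparable, and some $f^{p^a}$ descends. Pulling back to $\Omega_v$ proves (3).
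\end{proof}

Now let $X$ be cellular. List its leaves lexicographically as $\nu_1<\dots<\nu_s$, and write $\Omega^j$ for the set $\Omega_v$ attached to $\nu_j$. Put
\[
Z_j=\Omega^1\cup\dots\cup\Omega^j,\qquad X_j=HZ_j,\qquad Z_0=X_0=\emptyset .
\]
By Lemma \ref{tree}, the $\Omega^j$ partition the union of the cells. Descending induction on the length of $v$ shows that any initial segment of the leaves extending $v$ gives a closed subset of $\Omega_v$. So $Z_j$ is closed in $X$. It is $B$-stable and $H/B$ is complete, so $X_j$ is closed too. Finally, $X_s=X$.

\begin{prop}\label{key}
Let $X'\subset X$ be an $H$-stable open subset with finitely many orbits. If the leaf $\nu_j$ is free, then $\Omega^j\cap X'\subset X_{j-1}$.
\end{prop}

\begin{proof}
Let $f$ be the function on $\Omega^j$ given by Lemma \ref{tree}(3). Let $O=Hy$ be an orbit in $X'\setminus X_{j-1}$. Then $O\cap\Omega^j=O\cap Z_j$. Consequently
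\[
\Phi=\{Bh\in B\backslash H\mid hy\in\Omega^j\}
\]
is closed in $B\backslash H$, and hence complete. The regular function $Bh\mapsto f(hy)$ on $\Phi$ has finitely many values. Thus $f(O\cap\Omega^j)$ is finite.

There are finitely many such orbits, so $f$ has finitely many values on $(\Omega^j\cap X')\setminus X_{j-1}$. This set is open in the irreducible variety $\Omega^j$, and $f$ is not constant. So the set is empty.
\end{proof}

\begin{thm}\label{canon}
Let $X$ be a cellular variety, and let $X'\subset X$ be an $H$-stable open subset with finitely many orbits. Let $O\subset X'$ be an orbit with canonical pattern $(k,v)$, and put $x=x_{k,v}$.
\begin{enumerate}
\item The word $v$ is independent, and $O=Hx$. In particular, distinct orbits in $X'$ have distinct canonical patterns.
\item The pair $(k,v)$ is a full leaf. It is the leaf $\nu_j$ for which $O\subset X_j\setminus X_{j-1}$.
\item The identity component of $\bigcap_{v_i=1}\ker\chi_i$ is a maximal torus of $H_x$. Hence $v$ has exactly $\rk H-\rk H_x$ entries equal to $1$.
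\end{enumerate}
\end{thm}

\begin{proof}
Choose $j$ with $O\subset X_j\setminus X_{j-1}$. Then $O$ meets $\Omega^j$, so $\nu_j$ is full by Proposition \ref{key}. Write $\nu_j=(k,v)$ and $x=x_{k,v}$ for the moment. Then $v$ is independent, $\Omega^j=Bx$ and $O=Hx$. For (1) and (2), it remains to show that no $y\in O$ has a smaller pattern.

Such a point cannot lie in an earlier cell, since $O$ misses $Z_{j-1}$. So $y\in C_k$, and there is a word $v'$ such that $v$ begins with $v'1$ while the pattern of $y$ begins with $v'0$. The word $v'$ is split. Since $v'$ is independent, an element of $T$ moves the initial coordinates of $y$ to $v'0$. Thus $y\in\Omega_{v'0}\subset Z_{j-1}$, a contradiction.

For (3), note that $Bx=O\cap Z_j$ is closed in $O$. Hence $BH_x$ is closed in $H$, and $H_x/B_x$ is complete. So $B_x^\circ$ is a Borel subgroup of $H_x^\circ$. Since $B_x=T_xU_x$, the torus $T_x^\circ$ is maximal in $H_x$.
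\end{proof}

With Lemma \ref{examples}(1), this proves (A). The other two parts of that lemma give the following.

\begin{cor}\label{modules}
\begin{enumerate}
\item The open orbit of a prehomogeneous vector space of $H$ contains a sum of weight vectors with linearly independent weights.
\item If $H$ has finitely many orbits on a module $V$, then every orbit contains such a sum, and there are at most $2^{\dim V}$ orbits.
\item If $H$ is reductive, then every unipotent class contains a product $\prod u_\beta(1)$, and every nilpotent orbit contains a sum of root vectors, taken over a linearly independent set of roots.
\end{enumerate}
\end{cor}

\begin{proof}
Take for $X'$ the open orbit in (1), and the whole variety in (2) and (3). In (3), the number of orbits is finite in every characteristic \cite{Lu,HS}.
\end{proof}

For representations of a quiver, take the matrix units as the weight basis. Independence then says that the coefficient quiver is a forest, so (1) gives Ringel's theorem.

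\medskip
We next decide which leaves are canonical patterns. For the rest of this section, let $\Bbbk=\bC$, and let $X$ be smooth, irreducible and equal to the union of its cells. Cohomology has rational coefficients. Put $R=\HH_T^*(\mathrm{pt})$, let $W$ be the Weyl group of $H$, and let $\delta\in R$ be the product of the weights of $\fh/\mathfrak b$. The push-forward along $H\times^BX\to X$ is the divided difference operator
\[
\partial:\HH^*_B(X)=\HH^*_T(X)\longrightarrow\HH_H^*(X)=\HH_T^*(X)^W,\qquad
\partial(c)=\sum_{w\in W}w(c/\delta).
\]

\begin{definition}
For an admissible word $v$ of the cell $C_k$, put
\[
c_v=[\overline{C_k}]\prod_i\chi_i\ \in\HH^*_T(X),
\]
where $i$ runs over the indices such that $v_i=0$ and $v_1\cdots v_{i-1}$ is split. Write $c^j$ for the class attached to $\nu_j$, and put
\[
J_j=\partial(Rc^1+\dots+Rc^j),\qquad J_0=0 .
\]
\end{definition}

For $X=G/P$, each $c^j$ is a Schubert class multiplied by a product of roots.

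\begin{thm}\label{test}
Suppose that $H$ has finitely many orbits on $X$. The leaf $\nu_j$ is the canonical pattern of an orbit if and only if $J_j\neq J_{j-1}$. In that case the orbit $O=Hx$ satisfies
\[
J_j/J_{j-1}\cong\HH_{H_x}^{*-2\codim O}(\mathrm{pt}).
\]
In particular, $2\codim O$ is the least degree in which $J_j$ and $J_{j-1}$ differ.
\end{thm}

\begin{proof}
We use Gysin sequences in the manner of Atiyah and Bott \cite{AB}. By Lemma \ref{tree}, every admissible word $v$ satisfies
\[
\HH_B^*(\Omega_v)=\HH^*_{T_v}(\mathrm{pt})=R/(\chi_i\mid v_i=1).
\]
Let $Z_{<v}$ be the union of the $\Omega^j$ for the leaves preceding all leaves that extend $v$. Then $\Omega_v$ is closed in the open set $X\setminus Z_{<v}$. We claim that $c_v$ restricts to $[\Omega_v]$ on this open set.

This holds for the empty word, and an inert step changes nothing. Let $v$ be split of length $i$. For $v1$ we only remove $\Omega_{v0}$ from the open set. For $v0$ the open set is unchanged, and restriction to $\ell_v$ shows that the class of $\Omega_{v0}$ in $\HH_B^*(\Omega_v)$ is $\chi_{i+1}$. The projection formula proves the claim. So $c^j$ restricts to $[\Omega^j]$ on $X\setminus Z_{j-1}$, and to zero on $X\setminus Z_j$.

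Let $N_j$ be the kernel of $\HH_H^*(X)\to\HH_H^*(X\setminus X_j)$. The operator $\partial$ commutes with restriction to $H$-stable open sets, so $J_j\subset N_j$. We prove $J_j=N_j$ by induction on $j$.

If $\nu_j$ is not canonical, then $X_j=X_{j-1}$ by Theorem \ref{canon}. Hence $J_{j-1}\subset J_j\subset N_j=N_{j-1}=J_{j-1}$.

If $\nu_j$ is canonical, then $X_j=X_{j-1}\sqcup O$ and $\Omega^j=Bx$. The equivariant cohomology of any orbit lies in even degrees. By induction with Gysin sequences, so does that of any $H$-stable open subset of $X$. Therefore
\[
0\to\HH_H^{*-2\codim O}(O)\to\HH_H^*(X\setminus X_{j-1})\to\HH_H^*(X\setminus X_j)\to0
\]
is exact, and $N_j/N_{j-1}$ embeds in its first term.

By the claim and the surjectivity of $R\to\HH_B^*(\Omega^j)$, the image of $\partial(Rc^j)$ in this term is the image of the push-forward along
\[
H\times^B\Omega^j=H/B_x\longrightarrow H/H_x=O .
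\]
This map is proper, and its fibers are closed subvarieties of $H/B$. A suitable power of an equivariant ample class of $H/B$ is pushed forward to a nonzero constant. So the push-forward is surjective by the projection formula. It follows that $J_j=N_j$ and that $J_j/J_{j-1}\cong\HH_H^{*-2\codim O}(O)\neq0$.
\end{proof}

Only degrees at most $2\dim X$ matter, so the condition is one of finite-dimensional linear algebra over $\bQ$.

\begin{example}
Let $SL_2$ act on the space $\bP^3$ of binary cubics in $a,b$, where $a$ and $b$ have weights $\epsilon$ and $-\epsilon$. The leaves are represented by
\[
a^3,\quad a^2b,\quad ab^2,\quad ab^2+a^3,\quad b^3,\quad b^3+a^3,\quad b^3+a^2b+{*}\,a^3 ,
\]
and the last one is free. With $z$ the hyperplane class,
\begin{align*}
c^1&=(z-3\epsilon)(z^2-\epsilon^2),& c^2&=(z-3\epsilon)(z-\epsilon),\\
c^3&=4\epsilon(z-3\epsilon),& c^4&=z-3\epsilon .
\end{align*}
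Thus $J_1=(z^2-\epsilon^2)$, $J_2=J_3=(z,\epsilon^2)$ and $J_4=(1)$. The canonical forms are $a^3$, $a^2b$ and $ab^2+a^3$, and their orbits have codimensions $2$, $1$ and $0$.
\end{example}

\section{Tits Forms}

In this section $\Bbbk=\bC$, the subgroup $H\subset G$ is connected and reductive, and $X=G/P$. For $\xi\in\fg$, we write $X^\xi$ for the zero set of the vector field $x\mapsto\xi\cdot x$. We use two standard facts.

First, the fixed point set of a torus, or of a semisimple element of $\fg$, is a finite disjoint union of flag varieties of its centralizer in $G$.

Second, let $L$ be a connected reductive group and $e\in\fl$ a nilpotent element. There is a homomorphism $\varphi:SL_2\to L$ with $e=d\varphi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, unique up to conjugation by $Z_L(e)^\circ$. Grade $\fl$ by $h(t)=\varphi(\mathrm{diag}(t,t^{-1}))$, and let $L_0\subset L_{\geq0}$ be the corresponding Levi and parabolic subgroups. Then $Z_L(e)$ lies in $L_{\ge0}$ and has dimension $\dim\fl_0+\dim\fl_1$. The orbits $L_{\geq0}\,e\subset\fl_{\geq2}$ and $L_0\,e\subset\fl_2$ are open. See \cite[Chapters 3 and 4]{CM}.

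\begin{definition}
A {\bf datum} is a triple $(S,\varphi,D)$ consisting of
\begin{itemize}
\item a torus $S\subset H$;
\item a homomorphism $\varphi:SL_2\to L=Z_H(S)$, possibly trivial, with associated $h$ and $e$;
\item a connected component $D$ of $X^S\cap X^h\cap X^e$.
\end{itemize}
Let $E_k$ be the subspace of $h$-weight $k$ in the tangent space of $X^S$ at a point of $D$. The {\bf Tits form} of the datum is
\[
\tits(S,\varphi,D)=\dim\fl_0+\dim\fl_1-\dim E_0-\dim E_1 .
\]
We put $D^+=\{x\in X^S\cap X^e\mid\lim_{t\to0}h(t)x\in D\}$.
\end{definition}

If $\varphi$ is trivial, then $D^+=D$ is a component of $X^S$ and $\tits=\dim L-\dim D$. The next lemma is the argument of \cite{DLP}, applied to partial flags.

\begin{lem}\label{dlp}
Fix $S$ and $\varphi$. The sets $D^+$ form a finite partition of $X^S\cap X^e$. Each of them is smooth, irreducible, stable under $Z_L(e)^\circ$, and of dimension $\dim E_0+\dim E_1$.
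\end{lem}

\begin{proof}
Put $G'=Z_G(S)$, and let $Y$ be a component of $X^S\cap X^h$. The set $Y^+$ of points of $X^S$ with limit in $Y$ is one $G'_{\geq0}$-orbit, of dimension $\dim E_{\geq0}$. At a point of $Y$, the map $\fg'_{\geq2}\to E_{\geq2}$ is onto. So
\[
\{(x,\xi)\in Y^+\times\fg'_{\geq2}\mid\xi\cdot x=0\}
\]
is a vector bundle over $Y^+$ of total dimension $\dim E_0+\dim E_1+\dim\fg'_{\geq2}$. Its projection to $\fg'_{\ge2}$ is equivariant, and the orbit of $e$ is open. By generic smoothness, $Y^+\cap X^e$ is empty or smooth of pure dimension $\dim E_0+\dim E_1$.

The limit map retracts $Y^+\cap X^e$ onto $Y\cap X^e$ with connected fibers. Hence the components of $Y^+\cap X^e$ are the sets $D^+$ with $D\subset Y$. The connected group $Z_L(e)^\circ\subset G'_{\geq0}$ preserves each of them.
\end{proof}

For a torus $S\subset H$, let $\widehat S$ be the identity component of the intersection of $H$ with the center of $Z_G(S)$. It is a torus containing $S$, with the same centralizer and the same fixed points. We call $S$ {\bf special} if $S=\widehat S$. The special subtori of $T$ are the identity components of intersections of kernels of weights of $T$ on $\fg$, so they are finite in number.

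In the same way, a semisimple element $s\in\fh$ defines a special torus $S_s$ with the same centralizer and fixed points as $s$. For special $S$, the set $\fs^\circ=\{s\in\fs\mid S_s=S\}$ is open and dense in $\fs$.

\begin{thm}\label{gabriel}
Suppose that $H$ has finitely many orbits on $X$. Then the orbits are in bijection with the $H$-conjugacy classes of data satisfying
\[
\tits(S,\varphi,D)=\dim S .
\]
The orbit $O$ attached to such a datum is the one for which $O\cap D^+$ is dense in $D^+$. The torus $S$ is special, and it is a maximal torus of $H_x$ for $x\in O\cap D^+$.
\end{thm}

\begin{proof}
We decompose the variety
\[
I=\{(x,\xi)\in X\times\fh\mid\xi\in\fh_x\}
\]
in two ways. The part $I_O$ lying over an orbit $O$ is a vector bundle, irreducible of dimension $\dim H$. So $I$ has pure dimension $\dim H$, and its irreducible components are the closures of the $I_O$.

For a datum with $S$ special, put
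\[
I(S,\varphi,D)=H\cdot\bigl(D^+\times(\fs^\circ+e)\bigr).
\]
This is an irreducible constructible subset of $I$. Let $(x,\xi)\in I$, and let $\xi=s+e$ be the Jordan decomposition. Then $s,e\in\fh_x$. With $S=S_s$ we have $e\in\fl$ and $x\in X^S\cap X^e$. After choosing $\varphi$ for $e$, there is a unique $D$ with $x\in D^+$. Another choice of $\varphi$ is conjugate under $Z_L(e)^\circ$, and this group preserves $D^+$. Hence $(x,\xi)$ determines the conjugacy class of the datum. So the sets $I(S,\varphi,D)$, indexed by conjugacy classes, form a partition of $I$. It is finite, since each $\fl$ has finitely many nilpotent orbits.

The set $I(S,\varphi,D)$ is fibered over the conjugacy class of the pair $(S,e)$. The stabilizer of this pair has identity component $Z_L(e)^\circ$, and the fiber is a finite union of translates of $D^+\times(\fs^\circ+e)$. By Lemma \ref{dlp},
\begin{align*}
\dim I(S,\varphi,D)&=\dim H-\dim Z_L(e)+\dim D^++\dim S\\
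&=\dim H-\tits(S,\varphi,D)+\dim S .
\end{align*}
Therefore $\tits\geq\dim S$, and the components of $I$ correspond to the classes of data for which equality holds. If $S$ is not special, then $\tits(S,\varphi,D)=\tits(\widehat S,\varphi,D)\geq\dim\widehat S>\dim S$. This proves the bijection.

If $I_O$ and $I(S,\varphi,D)$ have the same closure, then the inverse image of $I_O$ in $H\times D^+\times\fs^\circ$ is dense. So $O\cap D^+$ is dense in $D^+$. Finally, a maximal torus of $H_x$ is special, and the semisimple part of a general element of $\fh_x$ is general in the Lie algebra of such a torus. Hence $\dim S=\rk H_x$.
\end{proof}

The data can be enumerated from root systems. We may assume that $S$ and the image of $h$ lie in $T$, and $h$ is given by a weighted Dynkin diagram of $L$. The components $Y$ of $X^S\cap X^h$ are flag varieties of $G_0=Z_G(S,h)$, indexed by $W_{G_0}\backslash W_G/W_P$. On the component containing $wP$, the spaces $E_k$ form a homogeneous vector bundle. Its weights are the roots $\alpha$ of $G$ outside $wPw^{-1}$ with $\alpha|_S=1$ and $\langle\alpha,h\rangle=k$. So the Tits form is a count of roots depending only on $(S,\varphi,Y)$. The remaining choice of $D\subset Y$ is counted by the following formula, whose terms are given by the Borel--Weil--Bott theorem.

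\begin{prop}\label{count}
Let $N\subset H$ be the stabilizer of $(S,\varphi,Y)$. The number of conjugacy classes of data $(S,\varphi,D)$ with $D\subset Y$ is
\[
\sum_{i,j}(-1)^{i+j}\dim\HH^j\bigl(Y,\textstyle\bigwedge^iE_2^*\bigr)^N .
\]
\end{prop}

\begin{proof}
The set $Y^e=Y\cap X^e$ is the zero locus of the $N$-invariant section $e$ of $E_2$. The space $\fg'_2$ generates $E_2$, and $G_0e$ is open in $\fg_2'$. So this section is transversal to zero. By the Koszul resolution, the sum equals $\sum_j(-1)^j\dim\HH^j(Y^e,\mathcal O)^N$. It suffices to show that the terms with $j>0$ vanish.

Let $g$ generate a Zariski dense subgroup of $S\cdot h(\bC^\times)$. Then $g$ is semisimple and $\mathrm{Ad}(g)e\in\bC e$. For such a pair, the homology of $(G/B_G)^g\cap(G/B_G)^e$ is spanned by algebraic cycles \cite[\S3]{DLP}. This variety is projective, and it is smooth by the transversality argument above. So its structure sheaf has no higher cohomology. By Borel's fixed point theorem it maps onto $X^S\cap X^h\cap X^e$. Pull-back along a surjection of smooth projective varieties is injective on Hodge cohomology, so $\HH^j(Y^e,\mathcal O)=0$ for $j>0$.
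\end{proof}

\section{Double Flag Varieties}

Let $K\subset G$ be a connected reductive subgroup, for example the identity component of a symmetric subgroup. Let $Q\subset K$ be parabolic. Choose a Borel subgroup $B=TU$ of $K$ inside $Q$, and choose $B_G$, $T_G$ and $u_\beta$ as in Section 2. We write a pattern in $G/P$ as $(w,\Sigma)$, where $\Sigma$ is the set of roots whose coordinates in \eqref{coord} are nonzero. Put $u_\Sigma=\prod_{\beta\in\Sigma}u_\beta(1)$, in the chosen order.

The map $Qy\mapsto K\cdot(y,Q)$ is a bijection from the $Q$-orbits on $G/P$ to the $K$-orbits on $G/P\times K/Q$, and it preserves stabilizers and codimensions. Applying Theorems \ref{canon} and \ref{test} to $H=Q$, we obtain the following.

\begin{thm}
Let $G/P\times K/Q$ be of finite type. Then
\[
G/P\times K/Q=\bigsqcup_{(w,\Sigma)}K\cdot(u_\Sigma\,wP,\ Q),
\]
where $(w,\Sigma)$ runs over the canonical patterns of the $Q$-orbits on $G/P$.
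\begin{enumerate}
\item The roots in $\Sigma$ are linearly independent on $T$, and the identity component of $\bigcap_{\beta\in\Sigma}\ker(\beta|_T)$ is a maximal torus of the stabilizer.
\item If $\Bbbk=\bC$, the canonical patterns are exactly the leaves $\nu_j$ with $J_j\neq J_{j-1}$, where $\partial$ is formed with the Weyl group of $Q$. The codimension of the orbit is half the least degree of $J_j/J_{j-1}$.
\end{enumerate}
\end{thm}

The double flag variety is also a flag variety of $G\times K$, in which $K$ is embedded diagonally. So Theorem \ref{gabriel} and Proposition \ref{count} give a second description, which depends on no ordering.

\begin{thm}\label{dfv}
Let $\Bbbk=\bC$, and let $G/P\times K/Q$ be of finite type. Its $K$-orbits are in natural bijection with the $K$-conjugacy classes of data $(S,\varphi,D)$ such that $\tits(S,\varphi,D)=\dim S$. A general point of $D^+$ represents the orbit, and the classes are counted by Proposition \ref{count}.
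\end{thm}

For $(GL_{m+n},GL_m\times GL_n)$, a datum with $S$ special and $\varphi$ trivial amounts to a decomposition of the dimension vector into $\dim S$ summands. Then $\tits$ is the sum of their Tits forms in the sense of \cite{Ho}, and the equation says that each summand has Tits form $1$. These are the parameters of \cite{Ho}. For other symmetric pairs, nontrivial $\varphi$ is needed.

\begin{example}
Let $G=Sp_4\times Sp_4$, let $K$ be the diagonal, and consider $(\bP^3)^3$. By Witt's theorem, the triples of lines spanning a space of dimension $1$, $2$ and $3$ form $1$, $8$ and $7$ orbits respectively. The sixteen data of Theorem \ref{dfv} are as follows.
\[
\begin{array}{c|c|c|c|c}
Z_K(S)&\varphi&\overline{D^+}&\tits=\dim S&\text{classes}\\ \hline
T&\text{trivial}&\text{a point}&2&10\\
GL_2&\text{trivial}&(\bP^1)^3&1&4\\
GL_1\times Sp_2&\text{trivial}&(\bP^1)^3&1&1\\
Sp_4&\text{long root }SL_2&(\bP^2)^3&0&1
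\end{array}
\]
The last row is the open orbit. Its stabilizer has dimension one but contains no nontrivial torus. In a symplectic basis $e_1,e_2,e_{-2},e_{-1}$, it is represented by $([e_1],[e_{-1}],[e_{-1}+e_2+e_1])$. The two roots involved, $\epsilon_1+\epsilon_2$ and $2\epsilon_1$, are linearly independent.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London A} 308 (1983).

\bibitem{BC} P. Bala and R. W. Carter, Classes of unipotent elements in simple algebraic groups I, II, \emph{Math. Proc. Cambridge Philos. Soc.} 79, 80 (1976).

\bibitem{BDEK} D. Barbasch, S. Da Silva, B. Elek and G. G. Krishnan, Finite type multiple flag varieties of exceptional groups, arXiv:1708.06341.

\bibitem{BH} H. B\"urgstein and W. H. Hesselink, Algorithmic orbit classification for some Borel group actions, \emph{Compositio Math.} 61 (1987).

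\bibitem{CM} D. H. Collingwood and W. M. McGovern, \emph{Nilpotent Orbits in Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.

\bibitem{DLP} C. De Concini, G. Lusztig and C. Procesi, Homology of the zero-set of a nilpotent vector field on a flag manifold, \emph{J. Amer. Math. Soc.} 1 (1988).

\bibitem{FN1} L. Fresse and K. Nishiyama, Overview on the theory of double flag varieties for symmetric pairs, arXiv:2309.17085.

\bibitem{FN2} L. Fresse and K. Nishiyama, Double flag varieties of Levi type with a finite number of orbits, arXiv:2609.21092.

\bibitem{GP} J. Gandini and G. Pezzini, Orbits of strongly solvable spherical subgroups on the flag variety, \emph{J. Algebraic Combin.} 47 (2018).

\bibitem{Go} S. M. Goodwin, On the conjugacy classes in maximal unipotent subgroups of simple algebraic groups, \emph{Transform. Groups} 11 (2006).

\bibitem{HNOO} X. He, K. Nishiyama, H. Ochiai and Y. Oshima, On orbits in double flag varieties for symmetric pairs, \emph{Transform. Groups} 18 (2013).

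\bibitem{HS} D. F. Holt and N. Spaltenstein, Nilpotent orbits of exceptional Lie algebras over algebraically closed fields of bad characteristic, \emph{J. Austral. Math. Soc. A} 38 (1985).

\bibitem{Ho} H. Homma, Double flag varieties and representations of quivers, arXiv:2103.14509.

\bibitem{Kn} F. Knop, On the set of orbits for a Borel subgroup, \emph{Comment. Math. Helv.} 70 (1995).

\bibitem{Lu} G. Lusztig, On the finiteness of the number of unipotent classes, \emph{Invent. Math.} 34 (1976).

\bibitem{MWZ1} P. Magyar, J. Weyman and A. Zelevinsky, Multiple flag varieties of finite type, \emph{Adv. Math.} 141 (1999).

\bibitem{MWZ2} P. Magyar, J. Weyman and A. Zelevinsky, Symplectic multiple flag varieties of finite type, \emph{J. Algebra} 230 (2000).

\bibitem{Ma1} T. Matsuki, The orbits of affine symmetric spaces under the action of minimal parabolic subgroups, \emph{J. Math. Soc. Japan} 31 (1979).

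\bibitem{Ma2} T. Matsuki, An example of orthogonal triple flag variety of finite type, \emph{J. Algebra} 375 (2013).

\bibitem{NO} K. Nishiyama and H. Ochiai, Double flag varieties for a symmetric pair and finiteness of orbits, \emph{J. Lie Theory} 21 (2011).

\bibitem{Re} N. Ressayre, About Knop's action of the Weyl group on the set of orbits of a spherical subgroup in the flag manifold, \emph{Transform. Groups} 10 (2005).

\bibitem{Ri} C. M. Ringel, Exceptional modules are tree modules, \emph{Linear Algebra Appl.} 275/276 (1998).

\bibitem{St} R. Steinberg, On the desingularization of the unipotent variety, \emph{Invent. Math.} 36 (1976).

\end{thebibliography}

\end{document}
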